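\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Hu}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{The upper bound problem for slopes of covering fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fibered surfaces that are cyclic coverings of ruled or elliptic surfaces have slope bounded away from $12$. We drop the Galois hypothesis and determine the supremum of the slope for fibrations whose general fiber has genus $g\ge3$ and is a covering of degree $n\ge3$ of a curve of genus $h\le1$, for every $(g,h,n)$ other than $(4,1,3)$. It equals $11$ for $(3,1,3)$, $23/2$ for $(3,1,4)$, and $12$ otherwise. For $h=1$, $n\ge5$ and odd $g$, the value $12$ is attained.
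\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\C$. Let $f\colon S\to B$ be a relatively minimal fibration of genus $g\ge2$ which is not locally trivial. Its relative invariants satisfy $12\chi_f=K_f^2+e_f$. Hence the slope $\lambda_f=K_f^2/\chi_f$ is at most $12$, with equality exactly when $f$ is smooth, that is, a Kodaira fibration.

The upper bound problem asks which conditions on the general fiber keep the slope away from $12$. Matsusaka and Xiao \cite{Xiao} showed that being hyperelliptic is such a condition. Enokizono \cite{Eno} obtained upper bounds for primitive cyclic coverings of ruled and elliptic surfaces; for double coverings of elliptic surfaces his bound is $12-2/(g-2)$. For ramified coverings of curves of genus at least $2$ there is no bound, since the branch points can be moved along a complete curve without colliding (see \cite{CGO} for the most general statement).

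In this paper we treat coverings of rational and elliptic curves with arbitrary monodromy. We say that $f$ is a \emph{covering fibration of type $(g,h,n)$} if its general fiber has a morphism of degree $n$ onto a smooth curve of genus $h$. Let $\mu(g,h,n)$ be the supremum of the slopes of such fibrations. The cases $g=2$ and $n=2$ belong to the works just quoted.

\begin{thm}\label{main}
Let $g\ge3$, $h\in\{0,1\}$, $n\ge3$ and $(g,h,n)\ne(4,1,3)$. Then
$$
\mu(g,h,n)=\begin{cases}11&\text{if }(g,h,n)=(3,1,3),\\ 23/2&\text{if }(g,h,n)=(3,1,4),\\ 12&\text{otherwise.}\end{cases}
$$
In the first two cases the supremum is attained.
\end{thm}

The absence of a bound is not caused by special coverings. Fix a curve $\Gamma$ of genus $h\le1$. Let $M_g(\Gamma,n)\subset M_g$ be the closure of the locus of simply branched coverings of $\Gamma$ of degree $n$ with monodromy group $S_n$. It is irreducible, and for $h=0$ it is the $n$-gonal locus.

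\begin{thm}\label{general}
Assume that $h=0$, $n\ge3$, $g\ge3$, or that $h=1$ and
$$
n=3,\ g\ge5;\qquad\text{or}\qquad n\in\{4,5\},\ g\ge4;\qquad\text{or}\qquad n\ge6,\ g\ge3.
$$
Then for every $\varepsilon>0$, a general member of $M_g(\Gamma,n)$ is a fiber of a semistable covering fibration of type $(g,h,n)$ with $\lambda_f>12-\varepsilon$. Moreover, every regular function on $M_g(\Gamma,n)$ is constant, except possibly when $(g,h,n)=(3,1,6)$.
\end{thm}

\begin{thm}\label{kodaira}
Let $E$ be an elliptic curve, $n\ge5$, and $g\ge3$ odd. There exist a Kodaira fibration $S\to B$ of genus $g$ and a finite morphism $S\to B\times E$ of degree $n$ over $B$.
\end{thm}

In particular, a Kodaira fibration of type $(3,1,n)$ exists if and only if $n\ge5$. Two questions are left open. We do not determine $\mu(4,1,3)$. We also do not decide in general whether the value $12$ is attained, for instance when $h=0$, $n$ is prime and $g$ is large.

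Hurwitz spaces of coverings of elliptic curves with fixed ramification are affine \cite{Chen}, so the point of Theorem~\ref{general} is that branch points may collide while the curve stays smooth. Non-affineness of the related Weierstrass strata was studied in \cite{AM}. An upper bound would produce a section of a negative power of the Hodge bundle on the space of smooth coverings. We take the leading coefficient of this section along the coverings with a cusp, obtain a section of the same kind in genus $g-1$, and descend to a contradiction. The test curves are Hurwitz versions of the familiar curves with a moving node in $\overline M_g$.

Flapan \cite{Fla} obtained Kodaira fibrations of genus $3$ from loci of Jacobians with extra endomorphisms, and Bregman \cite{Bre} discussed those with a constant elliptic factor as branched coverings of $B\times E$. The construction for Theorem~\ref{kodaira} is of this kind; what we add is the control of the degree. The bounds $11$ and $23/2$ rest on two modular forms of Gritsenko and Nikulin \cite{GN}. They are the values of $13-6/n$ at $n=3,4$. Its value at $n=2$ is Enokizono's bound in genus $3$.

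In \S1 we introduce a stack of possibly singular coverings and compute some degrees on it. Theorem~\ref{general} is proved in \S2 and Theorem~\ref{kodaira} in \S3. In \S4 we treat the two exceptional types and finish the proof of Theorem~\ref{main}.

\section{Preliminaries}

Fix $n\ge3$ and a curve $\Gamma$ of genus $h\le1$, and let $g\ge2$. A covering of $\Gamma$ of degree $n$ and genus $g$ has a branch divisor of degree
$$b_g=2g-2-n(2h-2).$$
The simply branched coverings that are surjective on fundamental groups form an irreducible family. For $h=0$ this is the theorem of Clebsch and Hurwitz. For $h=1$ it is due to Gabai and Kazez; see \cite[Theorem 1.4]{Buj}.

\begin{lem}\label{irred}
These coverings have monodromy group $S_n$, and the family remains irreducible when a ramification point is marked.
\end{lem}

\begin{proof}
For $h=0$ take the local monodromies
$$(12),\dots,(12),(13),(13),\dots,(1n),(1n).$$
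For $h=1$ take all local monodromies equal to $(12)$, and send the two handle generators to $(12\cdots n)$ and the identity. The group is $S_n$ in both cases. The cube of the half twist of two consecutive branch points preserves the covering and exchanges the two points. This gives the second claim.
\end{proof}

Consider the stack of finite flat morphisms $\pi\colon C\to\Gamma$ of degree $n$, where $C$ is connected and reduced of arithmetic genus $g$ and the fibers of $\pi$ are curvilinear (for algebraicity see \cite{Deo}). Locally $C$ is given by one equation $F(x,y)=0$, monic in $y$, where $x$ is a coordinate on $\Gamma$. The deformations of $\pi$ are obtained by perturbing these equations freely and independently at the points where $\pi$ is not \'etale. Thus the stack is smooth, and it is smooth over the miniversal deformation spaces of the singularities of $C$.

Let $\Hu_g$ be the component that contains the coverings of Lemma~\ref{irred}, divided by $\mathrm{PGL}_2$ if $h=0$. Let $\Hu_g^\circ$ be the open part where $C$ is smooth. Its complement is a reduced divisor $\delta=\sum_j\Delta_j$. A general member of $\Delta_j$ has one node and a simply branched normalization.

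We use divisor classes with rational coefficients. Let $\omega$ be the relative dualizing sheaf, $\lambda$ the determinant of the Hodge bundle and $\kappa$ the push-forward of $\omega^2$. Mumford's relation
$$\delta=12\lambda-\kappa$$
holds on $\Hu_g$, since the curves that are not nodal lie in codimension at least $2$.

Let $C'\to T$ be a family of coverings, possibly disconnected, over a smooth base. Let $p,q$ be generically distinct sections with the same image in $\Gamma$, whose union $Z$ is a relative Cartier divisor. The \emph{pinched} family $C\to T$ has as structure sheaf the inverse image of $\Oo_T\subset\Oo_Z$ in $\Oo_{C'}$. Let $R\subset T$ be the divisor $p=q$, and put $\omega_p=p^*\omega_{C'/T}$ and $\omega_q=q^*\omega_{C'/T}$.

\begin{lem}\label{pinch}
If the pinched family lies in $\Hu_g$, then
$$
\lambda_C=\lambda_{C'}+R,\qquad \delta_C=\delta_{C'}+10R-\omega_p-\omega_q .
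$$
\end{lem}

\begin{proof}
The difference of the values at $p$ and $q$ identifies $\Oo_{C'}/\Oo_C=\Oo_Z/\Oo_T$ with $\Oo_T(-R)$. This gives the first formula. The conductor is the ideal of $Z$, so the dualizing sheaf of $C$ pulls back to $\omega(Z)$ on $C'$. We have $\omega\cdot Z=\omega_p+\omega_q$, and $(\omega+Z)\cdot Z=2R$ is the discriminant of $Z\to T$. Hence $\kappa_C=\kappa_{C'}+\omega_p+\omega_q+2R$, and the second formula follows from Mumford's relation.
\end{proof}

We shall take for $T$ a space of pairs, that is, the closure of the complement of the diagonal in $C'\times_\Gamma C'$. Only the following local situations will occur. In each of them the pinched covering has curvilinear fibers.

\smallskip\noindent
(a) The points $p\ne q$ are smooth and at most one is ramified. Then $C$ has a node.

\smallskip\noindent
(b) $C'$ is $y^2=\varphi(x)$, where $\varphi=x-c$ or $\varphi=(x-c)(x-c')$, and $p,q=(u,\pm y)$. Then $C$ is $Y^2=(x-u)^2\varphi(x)$ and $R=\{y=0\}$.

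\smallskip\noindent
(c) $C'$ is $x=y^3-3\epsilon y+c$. The space of pairs is $y_1^2+y_1y_2+y_2^2=3\epsilon$ and $R=\{y_1=y_2\}$. At $y_1=y_2=0$ the curve $C$ is the cusp $w^3=(x-c)^2$.

\smallskip
From now until the end of Proposition~\ref{descent} we assume
\begin{equation}\label{range}
g\ge2n-1\ \text{ if }h=0,\qquad g\ge3\ \text{ if }h=1,
\end{equation}
and we put
$$
b=b_{g-1},\qquad \rho=2+\frac{2(n-1)(2g-4)}{b}.
$$
Note that $\rho=2n$ if $h=1$. By Lemma~\ref{irred}, pinching general members of $\Hu_{g-1}$ gives a single component of $\delta$. We call it $\Delta_0$.

Take a general member of $\Delta_j$, with normalization $C'$ and with $p,q$ the points over the node. Let $N_j$ be the component through $(p,q)$ of the space of pairs of $C'$. It is a smooth complete curve, and pinching maps it to $\Delta_j$.

\begin{lem}\label{test}
$(1)$ The curve $N_0$ meets the diagonal in $b$ points, $\lambda\cdot N_0=b$, and $\delta\cdot N_0=(12-\rho)b$.

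\smallskip\noindent
$(2)$ For $j\ne0$, the curve $N_j$ meets no component of $\delta$ other than $\Delta_j$, and we have $\lambda\cdot N_j=0$ and $\delta\cdot N_j<0$.
\end{lem}

\begin{proof}
(1) Since $S_n$ is doubly transitive, $N_0$ is the whole space of pairs. It has degree $n-1$ over $C'$ and meets the diagonal transversally at the $b$ ramification points. Now apply Lemma~\ref{pinch}.

(2) The monodromy group of a smoothing is generated by that of $C'$ and the transposition of the sheets $p,q$. If $N_j$ met the diagonal, this transposition would already be in the monodromy group of $C'$. That group would then be $S_n$, and $j=0$.

So all members of $N_j$ have exactly one node, $\lambda\cdot N_j=0$ and $\delta\cdot N_j=-\deg(\omega_p+\omega_q)$. Let $g_i$ and $n_i$ $(i=1,2)$ be the genera and degrees of the components of $C'$ that contain $p$ and $q$. The degree of $\omega_p+\omega_q$ is a positive multiple of
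$$(g_1-1)/n_1+(g_2-1)/n_2 .$$
If $g_1,g_2\ge1$, this is positive because $g\ge3$. If $g_1=0$, then $h=0$ and $g_2=g>n$, and it is again positive.
\end{proof}

For a semistable fibration, $\chi_f=\deg\lambda$ and $e_f=\deg\delta$. For an arbitrary one, Tan \cite{Tan} proved
\begin{equation}\label{tan}
K_f^2=\frac{K_{f'}^2}{d}+\sum_Fc_1^2(F),\qquad \chi_f=\frac{\chi_{f'}}{d}+\sum_F\chi_F,\qquad 0\le c_1^2(F)\le8\chi_F,
\end{equation}
where $f'$ is a semistable reduction of degree $d$ and $F$ runs over the singular fibers of $f$.

\section{Covering fibrations with slope close to $12$}

The following proposition is the descent step.

\begin{prop}\label{descent}
Assume \eqref{range}. Let $m\ge0$, and let $s$ be a nonzero regular section of $\lambda^{-m}$ on $\Hu_g^\circ$, nonconstant if $m=0$. Let $a$ be its order of pole along $\Delta_0$. Then $a>0$, and there is an integer $e$ with the following properties.

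\smallskip\noindent
$(1)$ $\rho a\le e\le12a-m$.

\smallskip\noindent
$(2)$ Suppose $g\ge4$, and put
$$m'=bm+12e,\qquad a'=(b-2)a+2e.$$
For some $k>0$ there is a nonzero regular section of $\lambda^{-km'}$ on $\Hu_{g-1}^\circ$ whose order of pole along $\Delta_0\subset\Hu_{g-1}$ is at most $ka'$.
\end{prop}

\begin{proof}
\emph{Step 1: the poles of $s$.}
Let $a_j\in\Z$ be the order of pole along $\Delta_j$. The divisor $\operatorname{div}(s)+\sum a_j\Delta_j$ is effective and contains no $\Delta_j$. Hence it has nonnegative degree on a general $N_j$. By Lemma~\ref{test}~(2), $a_j\le0$ for $j\ne0$.

Suppose that also $a\le0$. Then $s$ is regular on the open set $\mathcal V_g\subset\Hu_g$ where the branch divisor is reduced apart from at most one double point. When two simple branch points collide, the limit covering is smooth or has one node. Thus, before the division by $\mathrm{PGL}_2$, the coarse space of $\mathcal V_g$ is the complement of a subset of codimension at least $2$ in a normal variety finite over $\Sym^{b_g}\Gamma$. So all regular functions on $\mathcal V_g$ are constant.

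This is a contradiction if $m=0$. If $m>0$, then $s^l\sigma$ is constant for every Siegel modular form $\sigma$ of weight $lm$. The Jacobian of the covering is then constant, which is absurd. Therefore $a>0$, and
$$
D=\operatorname{div}(s)+a\delta\sim a\delta-m\lambda
$$
is an effective divisor that does not contain $\Delta_0$.

\smallskip
\emph{Step 2: the order of $D$ along the cuspidal coverings.}
Let $\mathcal U$ be the open set obtained from $\mathcal V_{g-1}$ by removing the components of $\delta$ other than $\Delta_0$; if $g=3$, remove all of them. Let $\mathcal N\to\mathcal U$ be the relative space of pairs and $R\subset\mathcal N$ the diagonal. By (b) and (c), $\mathcal N$ is smooth along $R$. The divisor $R$ is smooth and isomorphic to the ramification divisor of the universal covering. It is finite of degree $b$ over $\mathcal U$, and irreducible by Lemma~\ref{irred}.

Pinching defines a morphism to $\Delta_0\subset\Hu_g$ on an open subset of $\mathcal N$ which contains $R$ and the general fibers $N_0$. This morphism is dominant, so we may pull back $D$. Let $w\ge0$ be the multiplicity of $R$ in the pull-back, and put
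$$e=12a-m-w.$$
Lemma~\ref{test}~(1) gives $wb\le D\cdot N_0=a(12-\rho)b-mb$. This proves (1).

\smallskip
\emph{Step 3: the leading coefficient.}
From now on $\lambda,\kappa,\delta$ denote the classes on $\mathcal U$. Let $\Sigma\subset R$ be the locus of nodes. It is the divisor $c=c'$ in (b), and its push-forward to $\mathcal U$ is $\delta$.

The ideal of $R$ is the pull-back of the ideal of the diagonal. Hence the conormal bundle of $R$ is the restriction to $R$ of the sheaf $\Omega$ of relative differentials, modulo torsion. The image of $\Omega$ in $\omega$ is $\omega$ times the ideal of the nodes. Therefore
$$R|_R=\Sigma-\omega .$$
Subtract $wR$ from the pull-back of $D$ and restrict to $R$. By Lemma~\ref{pinch}, we obtain an effective divisor on $R$ of class
$$
a\delta-m\lambda+(10a-m-w)(\Sigma-\omega)-2a\omega=a\delta-m\lambda+(e-2a)\Sigma-e\omega .
$$

On the universal curve the ramification divisor has class $\omega-\pi^*K_\Gamma$. So the push-forward of $\omega|_R$ is $\kappa+\xi$, where $\xi$ is the push-forward of $-\pi^*K_\Gamma|_R$. If $h=1$, then $\xi=0$. If $h=0$, then $(b-1)\xi$ is the class of the discriminant of the branch divisor, so $\xi$ is effective. Pushing forward to $\mathcal U$ and adding $e\xi$, we find that
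$$
b(a\delta-m\lambda)+(e-2a)\delta-e(12\lambda-\delta)=a'\delta-m'\lambda
$$
is effective. This gives the section of (2) on $\mathcal U\cap\Hu_{g-1}^\circ$. The complement of this set in $\Hu_{g-1}^\circ$ has codimension at least $2$, so the section extends.
\end{proof}

\begin{prop}\label{vanish}
Let $(g,h,n)$ be as in Theorem~\ref{general}, with $g\ge2n-2$ if $h=0$. Then $H^0(\Hu_g^\circ,\lambda^{-m})=0$ for all $m>0$. If moreover \eqref{range} holds and $(g,h,n)\ne(3,1,6)$, then $H^0(\Hu_g^\circ,\Oo)=\C$.
\end{prop}

\begin{proof}
In Proposition~\ref{descent} we always have $m'>0$. Thus the first assertion in genus $g-1$ implies both assertions in genus $g$. It remains to treat the smallest genus in each series.

\smallskip
(i) Let $h=0$ and $g=2n-2$. The morphism $\Hu_g^\circ\to M_g$ is dominant and generically finite. The curves of gonality less than $n$ have codimension $2$ in $M_g$, and so has the boundary of the Satake compactification. A general complete intersection curve avoids both. The space of linear series $g^1_n$ is proper over $M_g$, and over this curve all of them are free from base points. Hence $\Hu_g^\circ$ contains a complete curve through a general point on which $\lambda$ has positive degree. So $\lambda^{-m}$ has no nonzero section.

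\smallskip
(ii) Let $h=1$. For any $s$ as in Proposition~\ref{descent}, in any genus $g\ge3$, we have
\begin{equation}\label{first}
e\ge2na,\qquad m\le(12-2n)a .
\end{equation}
This settles the case $n\ge6$.

Let $g=4$, so that $b=4$. Applying \eqref{first} to the descended section in genus $3$ gives
\begin{equation}\label{second}
4m+12e\le(12-2n)(2a+2e)\qquad(n=3,4,5).
\end{equation}
For $n=4,5$ the right side is at most $8a+8e\le9e$, which is a contradiction.

For $n=3$, \eqref{second} says that $m\le3a$ for every section in genus $4$. Now let $n=3$ and $g=5$, so that $b=6$. Applying this last inequality to the descended section gives
$$6m+12e\le3(4a+2e).$$
Hence $e\le2a$, contrary to $e\ge6a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $h=0$ and $g\le2n-2$, then $M_g(\Gamma,n)=M_g$. In this case both claims follow from the fact that the Satake boundary has codimension $2$. In the other cases, the claim about functions is contained in Proposition~\ref{vanish}.

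Let $X$ be a resolution of the closure of $M_g(\Gamma,n)$ in $\overline M_g$. The class $\lambda$ is big on $X$ by the Torelli theorem. Suppose that $\delta-\varepsilon\lambda$ is pseudoeffective. Then $\delta-\frac\varepsilon2\lambda$ is big, and some multiple of it has a nonzero section. Over $M_g$ this is a section of a negative power of $\lambda$. It descends to the normalization of $M_g(\Gamma,n)$ and pulls back to $\Hu_g^\circ$, contrary to Proposition~\ref{vanish}.

By \cite{BDPP}, a divisor which is not pseudoeffective has negative degree on some covering family of curves. So a general point of $X$ lies on a curve with $\deg\delta<\varepsilon\deg\lambda$. A finite cover of this curve carries a semistable covering fibration of type $(g,h,n)$, and its slope is $12-\deg\delta/\deg\lambda>12-\varepsilon$.
\end{proof}

\section{Kodaira fibrations of type $(g,1,n)$}

Let $n\ge5$ and let $\theta$ be a root of $x^2-nx+n$. The discriminant $(n-2)^2-4$ is positive and not a square. So $K=\Q(\theta)$ is a real quadratic field, and both roots lie in the interval $(0,n)$. Put $O=\Z[\theta]$ and $O^\vee=(2\theta-n)^{-1}O$, and consider
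$$
\Lambda=\theta O\oplus O^\vee\subset K^2,\qquad\langle v,w\rangle=\operatorname{tr}\det(v,w).
$$
Since $O/\theta O\cong\Z/n\Z$, this alternating form has type $(1,n)$. For $z=(z_1,z_2)$ in the product of two upper half planes, embed $\Lambda$ in $\C^2$ by
$$(x,y)\mapsto(x^{(1)}z_1+y^{(1)},\,x^{(2)}z_2+y^{(2)}).$$
The quotient $A_z$ is a $(1,n)$-polarized abelian surface with real multiplication by $O$. The next lemma uses the classical description of the product locus on a Hilbert modular surface by elements of trace one.

\begin{lem}\label{noproduct}
No $A_z$ contains an elliptic curve of degree one.
\end{lem}

\begin{proof}
Such a curve gives $v,w\in\Lambda$ with $\langle v,w\rangle=1$ and $v=\tau w$ in $\C^2$ for some $\tau\in\C$. The element $\nu=\det(v,w)\in\theta O^\vee$ has trace one. It is totally positive, because $\nu^{(i)}\operatorname{Im}z_i=|w_i|^2\operatorname{Im}\tau$.

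The elements of $O^\vee$ of trace one are $(\theta-r)/(2\theta-n)$ with $r\in\Z$. Total positivity means that $r$ lies between the two roots, so $0<r<n$. Membership in $\theta O^\vee$ means that $n$ divides $r$. These conditions are incompatible.
\end{proof}

Let $A$ be a $(1,n)$-polarized abelian surface and $E$ an elliptic curve. Divide $A\times E$ by the graph of an anti-isometry between the kernel of the polarization of $A$ and $E[n]$. The quotient is a principally polarized threefold $(J,\Theta)$, in which $A$ and $E$ are complementary subvarieties and $\Theta\cdot E=n$.

If $(J,\Theta)$ is indecomposable, it is the Jacobian of a smooth curve $C$ \cite{OU}. The morphism $C\to J/A\cong E$ then has degree $n$. It is surjective on fundamental groups, since $A$ is connected.

\begin{lem}\label{factor}
If $F\subset J$ is an elliptic curve with $\Theta\cdot F=1$, then either $F\subset A$, or $E$ is an isogeny factor of $A$.
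\end{lem}

\begin{proof}
We have $F\ne E$, so $F$ maps nontrivially to $J/E$, which is isogenous to $A$. If $F\not\subset A$, it also maps nontrivially to $J/A\cong E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kodaira}]
Write $g=2d+1$ and choose an isogeny $E\to E_0$ of degree $d$. Let $Y$ be the Hilbert modular surface of the $A_z$, with a level structure that allows gluing with $E_0$. We obtain a morphism $Y\to\mathcal A_3$ with finite fibers.

If $J_z$ is decomposable, then $E_0$ is an isogeny factor of $A_z$ by Lemmas~\ref{noproduct} and~\ref{factor}. Since the field $K$ acts on $A_z$, it follows that $A_z$ is isogenous to $E_0^2$. So the decomposable locus in $Y$ is countable. Being algebraic, it is finite.

The Baily--Borel compactification adds finitely many points to $Y$. A general hyperplane section avoids these points and the decomposable locus, and so gives a complete curve in $M_3$. After a finite base change, we have a Kodaira fibration $S_0\to B$ of genus $3$ with a section, and hence a finite morphism $S_0\to B\times E_0$ of degree $n$.

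Put $S=S_0\times_{E_0}E$. By surjectivity on fundamental groups, the fibers of $S\to B$ are connected \'etale coverings of degree $d$ of the fibers of $S_0\to B$. They are smooth of genus $g$, and their moduli vary.
\end{proof}

\section{Upper bound of the slope: types $(3,1,3)$ and $(3,1,4)$}

In this section $n\in\{3,4\}$ and $k=(6-n)/n$.

\begin{thm}\label{upper}
Every covering fibration of type $(3,1,n)$ satisfies $K_f^2\le(12-k)\chi_f$. Equality holds for some semistable fibration.
\end{thm}

Let $\Lambda$ be a lattice with an alternating form of type $(1,n)$. For a unimodular sublattice $U\subset\Lambda$ of rank $2$, let $D_U$ be the divisor in the Siegel space on which $U$ is a Hodge substructure. In coordinates $\left(\begin{smallmatrix}\tau&z\\ z&\tau'\end{smallmatrix}\right)$ adapted to $\Lambda=U\oplus U^\perp$, it is given by $z=0$. We use the following result of Gritsenko and Nikulin \cite{GN}; see also \cite{CG}. Their notation for $\Phi$ is $\Delta_1$ if $n=3$ and $\Delta_{1/2}$ if $n=4$.

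\begin{thm}[\cite{GN}]\label{gn}
There is a holomorphic modular form $\Phi$ of weight $k$ for the paramodular group $\mathrm{Sp}(\Lambda)$, with a multiplier system of finite order, whose divisor is $\sum_UD_U$. In the usual paramodular coordinates, its leading exponents in $e^{2\pi i\tau}$ and $e^{2\pi i\tau'}$ are $1/(2n)$ and $1/2$.
\end{thm}

Here $\tau\mapsto\tau+1$ and $\tau'\mapsto\tau'+1$ are the transvections in primitive vectors of $U$ and $U^\perp$.

For a primitive $\alpha\in\Lambda$, let $c(\alpha)$ be the leading Fourier--Jacobi exponent of $\Phi$ with respect to the transvection in $\alpha$. Define $\operatorname{dv}(\alpha)>0$ by $\langle\alpha,\Lambda\rangle=\operatorname{dv}(\alpha)\Z$. Then $\alpha$ lies in some $U$ if and only if $\operatorname{dv}(\alpha)=1$, and in this case $c(\alpha)=1/(2n)$. It lies in some $U^\perp$ if and only if $\operatorname{dv}(\alpha)=n$, and in this case $c(\alpha)=1/2$.

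Consider a semistable fibration of genus $3$ over a disc, with smooth total space. Assume that over the punctured disc there is a family of coverings $\pi\colon C\to E$ of degree $n$, surjective on fundamental groups. The elliptic curve $E$ may vary, and we let $\ell\ge0$ be the order of pole of its $j$-invariant. Let the central fiber $C_0$ have $\delta'$ nonseparating and $\delta''$ separating nodes, and let $G$ be its dual graph.

Put $H=H_1(C,\Z)$ and $\Lambda=\ker\pi_*$. This lattice has type $(1,n)$ \cite[\S1]{Kan}. Let $W\subset H$ be the span of the vanishing cycles $\gamma$, and put $W_P=W\cap\Lambda$. The monodromy is encoded by the tensor $T=\sum\gamma^2$. This is a quadratic form on $\operatorname{Hom}(W,\Z)=H_1(G,\Z)$, whose value on a simple cycle is its length.

The monodromy preserves $\Lambda$ and $\Lambda^\perp$. Hence $T=T_P+T_E$ accordingly, where $T_P\in\Sym^2W_{P,\Q}$ is positive definite and $T_E$ is positive semidefinite. By the reduction theory of binary forms,
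$$T_P=\sum t_i\alpha_i^2,\qquad t_i>0,$$
with at most three primitive vectors $\alpha_i\in W_P$, any two of which form a basis of $W_P$.

We call $U$ \emph{split} if it is stable under the monodromy and $\Lambda=U\oplus U^\perp$ is a decomposition of the limit mixed Hodge structure. For such $U$, let $\nu_U$ be the order of vanishing of the off-diagonal period $z$ at the center of the disc. It is the order to which the projector onto $U$ preserves the Hodge filtration, so it can equally be computed in $H$.

\begin{lem}\label{order}
We have
$$\ord\Phi=\sum_ic(\alpha_i)t_i+\sum_{U\ \mathrm{split}}\nu_U .$$
Moreover, $c(\alpha)=0$ if $n=4$ and $\operatorname{dv}(\alpha)=2$.
\end{lem}

\begin{proof}
Take the toroidal chart of the cone spanned by the $\alpha_i^2$, with boundary coordinates $q_i$. After a base change, which we take into account in the normalization of orders, the disc maps to this chart and $\ord q_i=t_i$. A power of $\Phi$ is holomorphic on the chart. Near the limit point, the divisor of $\Phi$ consists of the boundary divisors $q_i=0$, with multiplicities $c(\alpha_i)$, and of the closures of some $D_U$.

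Suppose that the closure of $D_U$ contains the limit point. The projector onto $U$ is then a Hodge class of bounded norm at points approaching the boundary. Such a class preserves the weight filtration \cite[Theorem 2.16]{CDK}. Thus
$$W_P=(W_P\cap U)\oplus(W_P\cap U^\perp).$$

If $W_P$ has rank $2$, write $\alpha_i=(x_i,y_i)$ in this decomposition. Then $e^{2\pi iz}$ is a unit times $\prod q_i^{x_iy_i}$. No two exponents have opposite signs, since any two $\alpha_i$ form a basis. As $e^{2\pi iz}=1$ on $D_U$, all the exponents vanish. So, whatever the rank, each $\alpha_i$ lies in $U$ or in $U^\perp$. Hence $z$ is holomorphic on the chart and vanishes at the limit point, and $U$ is split. Conversely, every split $U$ gives such a branch $z=0$. This proves the formula.

If $c(\alpha)>0$, then the leading Fourier--Jacobi coefficient is a theta function of positive index, and so has zeros. Hence some $D_U$ reaches this boundary component. By what we have just shown, $\alpha$ lies in $U$ or $U^\perp$, so $\operatorname{dv}(\alpha)\in\{1,n\}$.
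\end{proof}

\begin{lem}\label{nonsep}
We have $\sum c(\alpha_i)t_i\le\left(\frac12+\frac1{2n}\right)\delta'$ and $\ell\le n\delta'$.
\end{lem}

\begin{proof}
At most one $\alpha_i$ has $\operatorname{dv}(\alpha_i)=n$. Indeed, if two did, the vectors $\alpha_i/n$ would generate $\Lambda^\vee/\Lambda$, and the nondegenerate pairing on this group would vanish.

The lattice $\operatorname{Hom}(W_P,\Z)$ is generated by the images of the simple cycles of $G$. On each of them $T_P\le T\le\delta'$. Add zero coefficients if necessary and order them as $t_1\le t_2\le t_3$. Some generator is nonzero on $\alpha_3$, so $t_3\le\delta'$. In rank $2$ we may assume $\alpha_1+\alpha_2+\alpha_3=0$. Then a nonzero generator is nonzero on at least two of the $\alpha_i$, so $t_1+t_2\le\delta'$. In lower rank $t_1=t_2=0$. The first claim follows from
$$\sum c(\alpha_i)t_i\le\frac{t_3}2+\frac{t_1+t_2}{2n}.$$

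Suppose $\ell>0$. Let $\beta\in H_1(E,\Z)$ meet the vanishing cycle of $E$ once, and let $x$ be the image of $\pi^*\beta$ in $H_1(G,\Z)$. By the projection formula, $T(x,x)=n\ell$ and $T(x,y)\in\ell\Z$ for all $y$. Choose a simple cycle $y$ with $T(x,y)\ne0$. The Cauchy--Schwarz inequality gives $\ell^2\le n\ell\delta'$.
\end{proof}

\begin{lem}\label{sep}
There is at most one split $U$, and it satisfies $\nu_U\le\delta''$. Equality holds if the stable model of $C_0$ consists of smooth curves of genus $1$ and $2$ meeting at one point.
\end{lem}

\begin{proof}
Let $U$ be split. In this proof $U^\perp$ denotes its orthogonal complement in $H$. The limit mixed Hodge structure on $H$ decomposes as $U\oplus U^\perp$. Hence there is a nonzero section $\eta$ of $\omega_{C_0}$ whose periods on $U^\perp$ vanish. We claim that $\eta$ is supported on a subcurve $C_1$ of arithmetic genus one which meets the rest of $C_0$ only in separating nodes.

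Suppose that $U\cap W=0$. Then $\eta$ has no residues, and its integral is a morphism from $C_0$ to the elliptic curve $\C/\int_U\eta$. Since $U$ is unimodular, the total degree is one. So the morphism is an isomorphism on one component $C_1$ and is constant on the others. Therefore every node on $C_1$ is separating.

Suppose that $U\cap W=\Z v$, and normalize $\int_v\eta=2\pi i$. There is an orthogonal decomposition $H_1(G,\Z)=\Z c\oplus X$, where $c$ is the cycle of residues of $\eta$. A simple cycle is not a sum of two nonzero orthogonal cycles. Hence $c$ is simple, and all simple cycles other than $\pm c$ lie in $X$. It follows that no path outside $c$ joins two distinct vertices of $c$. So another simple cycle shares no edge and at most one vertex with $c$.

On the normalization of each component, $\exp\int\eta$ is a rational function. It has degree one on the components along $c$ and is constant on the others. Suppose that another simple cycle $c'$ passes through a component along $c$. Then $\exp\int_{c'}\eta$ is the ratio of the values of a function of degree one at two distinct points. But it equals $1$, because $c'\in X$. This is impossible, and the claim holds with $C_1$ the cycle of rational curves along $c$.

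In both cases $U^\perp$ is the largest sublattice that is stable under the monodromy and annihilated by $\eta$. So $U$ is the homology of the genus one part of $C$ that corresponds to $C_1$. Two different split sublattices would therefore be orthogonal, and $\Lambda$ would be unimodular. This proves uniqueness.

Cut $C_0$ at its separating nodes. Let $C_2\ne C_1$ be a piece of positive genus nearest to $C_1$, and let $d\le\delta''$ be the number of nodes between them. The canonical systems of $C_1$ and $C_2$ have no base points at the attaching points. By the plumbing formula for periods at separating nodes \cite{Fay,HN}, the periods between $C_1$ and $C_2$ vanish to order exactly $d$. Those between $C_1$ and any other piece vanish to order at least $d$. Thus $\nu_U=d$, and both assertions about $\nu_U$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Since $12-k>8$, by \eqref{tan} we may make any base change. So we assume that $f$ is semistable and that the covering is defined over the function field of $B$.

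If the covering is not surjective on fundamental groups, then $n=4$ and the generic fiber is a double covering of an elliptic curve. In this case $K_f^2\le10\chi_f$ by \cite[Theorem 0.2]{Eno}.

Otherwise, $\chi_f$ is the sum of the degrees of the Hodge bundles of the Prym surface and of the elliptic curve. The form $\Phi$ does not vanish identically on the family, because Jacobians of smooth curves are indecomposable. Hence
$$
k\chi_f=\sum_{p\in B}\Bigl(\ord_p\Phi+\frac{k\ell_p}{12}\Bigr).
$$
By Lemmas~\ref{order}, \ref{nonsep} and~\ref{sep}, the term at $p$ is at most
$$
\Bigl(\frac12+\frac1{2n}+\frac{6-n}{12}\Bigr)\delta'_p+\delta''_p .
$$
The coefficient of $\delta'_p$ is $11/12$ for $n=3$ and $19/24$ for $n=4$. Therefore $k\chi_f\le e_f$, which is the desired inequality.

For sharpness, fix $E$ and apply the gluing of \S3 over the moduli threefold of $(1,n)$-polarized abelian surfaces with a level structure. Its Satake boundary has dimension one. By Lemma~\ref{factor}, the locus where $J$ contains an elliptic curve of degree one not lying in $A$ has dimension at most one. A general complete intersection curve avoids both loci.

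After a base change, this curve carries a semistable fibration of type $(3,1,n)$. The stable model of each singular fiber consists of a smooth curve of genus $2$ and an elliptic tail whose homology lies in $\Lambda$. So $\delta'_p=\ell_p=0$ and $\ord_p\Phi=\delta''_p$ for every $p$. Hence $e_f=k\chi_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The types $(3,1,3)$ and $(3,1,4)$ are covered by Theorem~\ref{upper}, and the type $(3,1,5)$ by Theorem~\ref{kodaira}. All the remaining types are covered by Theorem~\ref{general}.
\end{proof}

\end{document}
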